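\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{tw}{Theorem}[section]
\newtheorem{prop}[tw]{Proposition}
\newtheorem{lem}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\theoremstyle{remark}
\newtheorem{uw}[tw]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}^3}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\fal}[1]{\widetilde{#1}}
\newcommand{\map}[3]{#1\colon #2\to #3}
\numberwithin{equation}{section}

\begin{document}

\title[Mapping tori of nonorientable surfaces]{Covering hyperbolic 3--manifolds by mapping tori of nonorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonorientable hyperbolic $3$--manifold of finite volume is finitely covered by the mapping torus of a pseudo--Anosov diffeomorphism of a nonorientable surface. More generally, the virtual fibration of a hyperbolic $3$--orbifold can be chosen so that the fundamental group of the fibre maps onto any prescribed finite quotient of the orbifold group.
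\end{abstract}

\maketitle

\section{Introduction}

Let $N_g^n$ denote the connected sum of $g$ projective planes with $n$ points removed, and let $\mathcal{M}(N_g^n)$ be its mapping class group. Each $f\in\mathcal{M}(N_g^n)$ determines a nonorientable $3$--manifold, its \emph{mapping torus}
\[T_f=N_g^n\times[0,1]\,/\,(x,1)\sim(f(x),0).\]
By Thurston's theorem, $T_f$ is hyperbolic of finite volume exactly when $f$ is pseudo--Anosov. We determine which hyperbolic manifolds and orbifolds are finitely covered by such mapping tori.

By a \emph{lattice} we mean a discrete subgroup $\Gamma$ of $\Isom(\hh)$ of finite covolume. It may have torsion and it may contain orientation reversing elements. We write $\map{w}{\Gamma}{\zz_2}$ for the orientation character. A subgroup $F\leq\Gamma$ is a \emph{virtual fibre group} if, for some torsion free subgroup $G\leq\Gamma$ of finite index, the manifold $\hh/G$ is a surface bundle over the circle and $F$ is the fundamental group of its (connected) fibre. A fibre is two--sided, so it is nonorientable if and only if $w(F)=\zz_2$. Our problem is therefore a special case of the following one: given a finite quotient of $\Gamma$, find a virtual fibre group which maps onto it.

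\subsection{Background}
Mapping class groups of nonorientable surfaces were first studied by Lickorish \cite{Lick}, who found generators and used them to describe all closed nonorientable $3$--manifolds by surgery. Finite generating sets were later given by Chillingworth \cite{Chil}, Korkmaz \cite{Kork} and Stukow \cite{Stu}, and finite presentations by Paris and Szepietowski \cite{PS}. Pseudo--Anosov elements of these groups and their mapping tori are studied in \cite{LS,KPW}.

The link in the other direction, from $3$--manifolds to mapping classes, is the virtual fibring theorem of Agol \cite{Agol1,Agol2} and Wise \cite{Wise}: every lattice has a virtual fibre group. Its proof passes to a deep subgroup of finite index, and in particular to an orientable cover. Hence it yields only orientation preserving mapping classes of orientable surfaces. This loss cannot be repaired formally, since there are nonorientable aspherical $3$--manifolds which fibre virtually but have no nonorientable fibred cover (Remark \ref{rem:seifert}).

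The closest result known to us is that of Lafont, Rao and Sun \cite{LRS}. In a closed hyperbolic $3$--manifold they construct nearly geodesic closed surfaces whose groups map onto a prescribed finite quotient. Those surfaces are quasi--Fuchsian, so they are never virtual fibres.

\subsection{Main results}
We show that \emph{every finite quotient of every lattice is the image of a virtual fibre group} (Theorem \ref{tw:main}). It follows that \emph{a hyperbolic $3$--orbifold of finite volume is finitely covered by the mapping torus of an element of some $\mathcal{M}(N_g^n)$ if and only if it is nonorientable} (Theorem \ref{tw:nonor}). The same cover also fibres with an orientable fibre and an orientation reversing monodromy. Another consequence is a virtual fibring theorem which is equivariant with respect to any finite group of isometries (Corollary \ref{cor:equiv}).

The proof has two steps. We first take a deep orientable cover, cut several copies of it along parallel families of quasi--Fuchsian surfaces, and reglue the pieces so as to recover the given finite quotient. The main point is that the new fundamental group is still residually finite rationally $p$, for every prime $p$, in the sense of Koberda and Suciu \cite{KS}; see Theorem \ref{tw:rfr}. We then apply Kielak's fibring theorem \cite{Kie} along a tower of $p$--covers, where $p$ does not divide the order of the quotient.

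Cutting and regluing along hypersurfaces is a classical way to make covers; compare \cite{Mil,Lub}. Proposition \ref{prop:tree} is a variant of the combination theorem in \cite{KS}, and the use of retractions in such arguments goes back to Boler and Evans \cite{BE}. What is new here is the choice of gluing, together with the maps of Lemma \ref{lem:maps} which keep the reglued group under control.

We obtain no bounds for the degree of the cover or for the genus of the fibre, and we leave open when a closed fibre of odd genus can be found (Remark \ref{rem:parity}).

\section{Preliminaries}

A subgroup $R$ of a group $L$ is a \emph{retract} if some homomorphism $L\to R$ is the identity on $R$. Conjugates of retracts are retracts.

The first proposition combines the virtual specialness theorems of Agol \cite{Agol2} and Wise \cite{Wise} with results of Haglund and Wise \cite{HW} and, for the noncompact case, of Chesebro, DeBlois and Wilton \cite{CDW}. See also \cite{AFW}.

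\begin{prop}\label{prop:special}
Every lattice has a torsion free, orientation preserving subgroup $\Lambda$ of finite index such that
\begin{enumerate}
\item $\Lambda$ embeds in a right--angled Artin group,
\item each geometrically finite subgroup of $\Lambda$ is a retract of a finite index subgroup of $\Lambda$. \qed
\end{enumerate}
\end{prop}

Both properties pass to subgroups of finite index. Hence $\Lambda$ may be taken normal and contained in any given subgroup of finite index.

The next proposition is due to Kahn and Markovi\'c \cite{KM} in the compact case. For the noncompact case see Kahn and Wright \cite{KW}.

\begin{prop}\label{prop:surface}
Every torsion free, orientation preserving lattice contains a quasi--Fuchsian subgroup $\Sigma$ with $\hh/\Sigma\cong S\times\rr$, where $S$ is a closed orientable surface of genus at least two. \qed
\end{prop}

We use Kielak's theorem in the following form.

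\begin{prop}[Kielak \cite{Kie}]\label{prop:kielak}
Let $G$ be an infinite finitely generated group whose first $L^2$--Betti number vanishes. Let
\[G=G_0\geq G_1\geq G_2\geq\cdots\]
be normal subgroups of finite index with trivial intersection, such that $G_{i+1}$ contains the kernel of $G_i\to\mathrm{H}_1(G_i;\qq)$ for each $i$. Then some $G_i$ admits an epimorphism onto $\zz$ with finitely generated kernel. \qed
\end{prop}

This is Theorem 5.3 of \cite{Kie}, with the subgroup made explicit. A sequence $(G_i)$ as above is called a witnessing chain there. The results of Section 4 of that paper hold for an arbitrary witnessing chain, and the finite index subgroup constructed from them in Theorem 5.2 is a term of the chosen chain. The first $L^2$--Betti number of a torsion free lattice vanishes \cite{LL}, so the proposition applies to such groups.

Finally, we need the fibration theorem of Stallings \cite{Sta} (see Chapter 11 of \cite{Hem}, which covers nonorientable manifolds) and the openness theorem of Bieri, Neumann and Strebel \cite{BNS}.

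\begin{prop}\label{prop:stallings}
Let $G$ be a torsion free lattice and let $\map{\psi}{G}{\zz}$ be an epimorphism with finitely generated kernel.
\begin{enumerate}
\item The manifold $\hh/G$ fibres over the circle, and $\ker\psi$ is the fundamental group of the fibre.
\item For each $\varphi_0\in\Hom(G,\zz)$ and all sufficiently large integers $t$, the homomorphism $\varphi_0+t\psi$ is nonzero and has finitely generated kernel. \qed
\end{enumerate}
\end{prop}

\section{The RFR$p$ property for groups acting on trees}

Fix a prime $p$. For a group $G$ put
\[D(G)=\{x\in G\mid \chi(x)\in p\zz\text{ for all }\chi\in\Hom(G,\zz)\},\]
and define $D_0(G)=G$ and $D_{i+1}(G)=D(D_i(G))$. These subgroups are characteristic, and $D_{i+1}(G)$ contains the kernel of $D_i(G)\to\mathrm{H}_1(D_i(G);\qq)$ when $G$ is finitely generated. In that case the index of $D_i(G)$ is a power of $p$. By induction on $i$, every homomorphism $\map{\theta}{G}{L}$ satisfies
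\begin{equation}\label{eq:functor}
\theta(D_i(G))\subseteq D_i(L).
\end{equation}

Following \cite{KS}, we say that $G$ is \emph{RFR$p$} if $\bigcap_i D_i(G)=\{1\}$. By \eqref{eq:functor}, this property is inherited by subgroups. Right--angled Artin groups, and in particular finitely generated free groups, are RFR$p$ for every $p$ \cite{KS}.

\begin{lem}\label{lem:retract}
Let $R$ be a retract of an RFR$p$ group $L$ and let $x\in L\setminus R$. Then $x\notin D_i(L)R$ for all sufficiently large $i$.
\end{lem}
\begin{proof}
Regard the retraction as an endomorphism $\rho$ of $L$. The element $y=x\rho(x)^{-1}$ is nontrivial, so $y\notin D_i(L)$ for large $i$. If $x=dr$ with $d\in D_i(L)$ and $r\in R$, then $y=d\rho(d)^{-1}$, and this belongs to $D_i(L)$ by \eqref{eq:functor}.
\end{proof}

\begin{prop}\label{prop:tree}
Let a finitely generated group $G$ act on a tree $T$ without inversions and with finite quotient. Suppose that for every vertex $v$ there are an RFR$p$ group $L_v$ and a homomorphism $\map{\theta_v}{G}{L_v}$ such that
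\begin{enumerate}
\item $\theta_v$ is injective on the stabiliser $G_v$,
\item $\theta_v(G_e)$ is a retract of $L_v$ for each edge $e$ at $v$.
\end{enumerate}
Then $G$ is RFR$p$.
\end{prop}
\begin{proof}
Let $1\neq x\in G$ and choose a vertex $v_0$. If $x$ fixes $v_0$, then $\theta_{v_0}(x)\neq1$, and by \eqref{eq:functor} the element $x$ lies outside some $D_i(G)$. Assume from now on that $xv_0\neq v_0$, and let $\gamma$ be the geodesic from $v_0$ to $xv_0$.

We claim that for large $i$ the image of $\gamma$ in the graph $T/D_i(G)$ does not backtrack. Let $v$ be an interior vertex of $\gamma$, and let $e\neq e'$ be the two edges of $\gamma$ at $v$, both oriented away from $v$. Backtracking at $v$ means that $de=e'$ for some $d\in D_i(G)$, and then $d\in G_v$. This is impossible if $e'\notin G_ve$. Otherwise write $e'=ae$ with $a\in G_v\setminus G_e$. From $de=ae$ we get $a\in D_i(G)G_e$, hence
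\[\theta_v(a)\in D_i(L_v)\,\theta_v(G_e).\]
By (1) we have $\theta_v(a)\notin\theta_v(G_e)$, so by (2) and Lemma \ref{lem:retract} this fails for large $i$. As $\gamma$ has finitely many vertices, the claim follows.

Fix such an $i$. If $x\notin D_i(G)$, there is nothing more to prove. Otherwise $\gamma$ projects to a reduced closed path of positive length. Hence $x$ has nontrivial image under the natural homomorphism
\[D_i(G)\to\pi_1(T/D_i(G)).\]
The target is a finitely generated free group, so it is RFR$p$. By \eqref{eq:functor}, there is $j$ with $x\notin D_j(D_i(G))=D_{i+j}(G)$.
\end{proof}

\section{Covers with a prescribed finite quotient}

Throughout this section $\Gamma$ is a lattice and $\map{\alpha}{\Gamma}{Q}$ is an epimorphism onto a finite group. Let $q_1,\ldots,q_k$, where $k\geq1$, generate $Q$.

\begin{tw}\label{tw:rfr}
There is a torsion free subgroup $G\leq\Gamma$ of finite index such that
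\begin{enumerate}
\item $\alpha(G)=Q$,
\item $\alpha|_G$ factors through an epimorphism of $G$ onto a free group of rank greater than $k$,
\item $G$ is RFR$p$ for every prime $p$.
\end{enumerate}
\end{tw}

The proof occupies the whole section. Choose $\Lambda$ as in Proposition \ref{prop:special}, normal in $\Gamma$ and contained in $\ker\alpha$. Choose $\Sigma\leq\Lambda$ as in Proposition \ref{prop:surface}. We identify $S$ with $S\times\{0\}\subset\hh/\Sigma$ and write $\fal{S}\subset\hh$ for its preimage. For $g\in\Gamma$, the group $g\Sigma g^{-1}$ lies in $\Lambda$ and preserves $g\fal{S}$.

\subsection{Independent copies of the surface}

\begin{lem}\label{lem:klein}
There are $g_1,\ldots,g_{2k}\in\Gamma$ with
\[\alpha(g_a)=1,\qquad\alpha(g_{k+a})=q_a\qquad\text{for }a=1,\ldots,k,\]
which have the following properties.
\begin{enumerate}
\item The groups $\Sigma_a=g_a\Sigma g_a^{-1}$ generate a geometrically finite group $P=\Sigma_1*\cdots*\Sigma_{2k}$.
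\item The $2k$ maps $S\to\hh/P$ induced by the $g_a$ are embeddings with pairwise disjoint images.
\end{enumerate}
\end{lem}
\begin{proof}
All half--spaces below are closed in $\hh\cup\partial\hh$, and $B^*$ denotes the half--space opposite to $B$. Choose a half--space $B$ which is a small neighbourhood of a point in the domain of discontinuity of $\Sigma$. Then $B\cap\fal{S}=\emptyset$ and $\sigma B\cap B=\emptyset$ for $1\neq\sigma\in\Sigma$. Choose also pairwise disjoint half--spaces $E_1,\ldots,E_{2k}$.

For each $a$ let $c_a\in\Gamma$ have the image in $Q$ required of $g_a$. Pairs of fixed points of loxodromic elements of $\Lambda$ are dense in $\partial\hh\times\partial\hh$. So there is a loxodromic $\lambda_a\in\Lambda$ with repelling point in the interior of $c_aB$ and attracting point in the interior of $E_a$. For large $s$, the element $g_a=\lambda_a^sc_a$ satisfies $\alpha(g_a)=\alpha(c_a)$ and $g_aB^*\subseteq E_a$.

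Put $B_a=g_aB$ and $\fal{S}_a=g_a\fal{S}$. Then
\[E_b\subseteq B_a\ \ (b\neq a),\qquad\sigma B_a\subseteq E_a\ \ (1\neq\sigma\in\Sigma_a),\qquad\fal{S}_a\subseteq E_a,\]
and $\fal{S}_a$ is disjoint from $\sigma B_a$ for all $\sigma\in\Sigma_a$. Assertion (1) now follows from the Klein--Maskit combination theorem (Chapter VII of \cite{Mas}).

For (2), suppose that $u\fal{S}_a$ meets $\fal{S}_b$, where $u\in P$. We must show that $a=b$ and $u\in\Sigma_a$. If $u\in\Sigma_a$, then $a=b$, because the $E_a$ are disjoint. If $u\notin\Sigma_a$, then after multiplying $u$ on the right by an element of $\Sigma_a$ we can write it as a reduced word $\sigma_1\cdots\sigma_l$, with $l\geq1$, $1\neq\sigma_i\in\Sigma_{a_i}$ and $a_l\neq a$. Since $\fal{S}_a\subseteq B_{a_l}$, the inclusions above give
\[u\fal{S}_a\subseteq\sigma_1B_{a_1}\subseteq E_{a_1}.\]
The set $\sigma_1B_{a_1}$ misses $\fal{S}_{a_1}$, and $E_{a_1}$ misses $\fal{S}_b$ for $b\neq a_1$. This is a contradiction.
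\end{proof}

By Proposition \ref{prop:special}, $P$ is a retract of a finite index subgroup $V\leq\Lambda$. A retract of a residually finite group is an intersection of subgroups of finite index. By Scott's criterion \cite{Sco}, there is therefore a subgroup $\Lambda_0$ of finite index with $P\leq\Lambda_0\leq V$, such that the union of our $2k$ surfaces embeds in
\[M=\hh/\Lambda_0.\]
We fix a retraction $\map{\rho}{\Lambda_0}{P}$. Composing it with the projections of the free product, we see that each $\Sigma_a$ is a retract of $\Lambda_0$.

Let $\map{\iota_a}{\hh/\Sigma}{M}$ be the local isometry induced by $g_a$, and let $S_a=\iota_a(S)$. If $C\cong S\times(-1,1)$ is a sufficiently thin collar of $S$, then the maps $\iota_a$ embed $C$ in $M$ with pairwise disjoint images. In particular, the surfaces $S_a$ are two--sided. They are also $\pi_1$--injective.

Let $K$ be the manifold obtained by cutting $M$ along $S_1\cup\cdots\cup S_{2k}$, and let $\map{\kappa}{K}{M}$ be the natural map. The boundary of $K$ consists of surfaces $S_a^+$ and $S_a^-$, adjacent to $\iota_a(S\times(0,1))$ and $\iota_a(S\times(-1,0))$ respectively.

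\begin{lem}\label{lem:connected}
The manifold $K$ is connected.
\end{lem}
\begin{proof}
Suppose not. Truncate the cusps of $M$ and take the boundary of one component of the complement of the surfaces. We obtain a relation
\[\sum_{a\in I}[S_a]+\sum_j[T_j]=0\quad\text{in }\mathrm{H}_2(M;\zz_2),\]
where $I\neq\emptyset$ and the $T_j$ are tori. Pick $b\in I$. The homomorphism $\Lambda_0\to P\to\Sigma_b$ is induced by a map $M\to S$. This map has degree $\pm1$ on $S_b$ and degree zero on the other $S_a$. It has degree zero on every torus, because $S$ has genus at least two. This contradicts the relation.
\end{proof}

\subsection{The reglued manifold}
Fix an integer $m\geq3$ coprime to $|Q|$, and take copies $K_j$ of $K$ indexed by $j\in\zz_m$. For all $j$ and all $a=1,\ldots,k$, glue
\[S_{k+a}^+\subset K_j\ \text{ to }\ S_a^-\subset K_{j+1},\qquad S_{k+a}^-\subset K_j\ \text{ to }\ S_a^+\subset K_{j+1},\]
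identifying the points which correspond to $\iota_{k+a}(y)$ and $\iota_a(y)$, for $y\in S$. Call the resulting connected manifold $W$. We say that these two glued surfaces have \emph{label} $a$.

The dual graph $X$ of this decomposition has vertex set $\zz_m$, with $2k$ edges from $j$ to $j+1$ for each $j$. Its fundamental group is free of rank $2km-m+1>k$, and there is a natural epimorphism $\pi_1(W)\to\pi_1(X)$.

\begin{lem}\label{lem:holonomy}
We have $W=\hh/G$ for a torsion free subgroup $G\leq\Gamma$ of finite index. The homomorphism $\alpha|_G$ is onto and factors through $\pi_1(X)$.
\end{lem}
\begin{proof}
Along each glued surface, two half--collars fit together to form an isometric copy of $C$. Hence $W$ is a hyperbolic manifold. Outside a compact set it consists of finitely many cusps of $M$, so it is complete and of finite volume.

On each $K_j$ we use as charts the local inverses of $\hh\to M$. Transition maps between charts of one $K_j$ lie in $\Lambda_0$. Near a glued surface with label $a$, let $\fal{y}\in\hh$ be a local lift of $y\in C$. The charts of $K_j$ extend across the surface as $y\mapsto\lambda g_{k+a}\fal{y}$, and the charts of $K_{j+1}$ extend as $y\mapsto\lambda'g_a\fal{y}$, with $\lambda,\lambda'\in\Lambda_0$. The transition map is
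\[\lambda g_{k+a}g_a^{-1}(\lambda')^{-1}\in\Gamma.\]
Thus the holonomy group $G$ of $W$ is a subgroup of $\Gamma$. By completeness $W=\hh/G$ and $G$ is torsion free. Since $W$ has finite volume, $G$ has finite index.

As $\Lambda_0\leq\ker\alpha$, the displayed transition map has image $q_a$ in $Q$. So the image in $Q$ of a loop in $W$ is read off from its path in $X$: an edge with label $a$ contributes $q_a$ when crossed from $j$ to $j+1$, and $q_a^{-1}$ when crossed backwards. In particular, $\alpha|_G$ factors through $\pi_1(X)$. A loop which goes once around $\zz_m$, using only edges with label $a$, has image $q_a^m$. The elements $q_1^m,\ldots,q_k^m$ generate $Q$, because $m$ is coprime to $|Q|$.
\end{proof}

\subsection{Maps from $W$ to $M$}

\begin{lem}\label{lem:maps}
For each $j\in\zz_m$ there is a continuous map $\map{\Theta_j}{W}{M}$ whose restriction to $K_j$ is $\kappa$.
\end{lem}
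\begin{proof}
Fix a point $x_0\in M$. We first construct maps $\map{f^+,f^-}{M}{M}$ such that, for $a=1,\ldots,k$ and $y\in S$,
\begin{equation}\label{eq:fpm}
\begin{aligned}
f^+(\iota_a(y))&=\iota_{k+a}(y),&\qquad f^+(\iota_{k+a}(y))&=x_0,\\
f^-(\iota_{k+a}(y))&=\iota_a(y),& f^-(\iota_a(y))&=x_0.
\end{aligned}
\end{equation}
Since $P$ is a free product, there is a homomorphism $\map{h}{P}{\Lambda_0}$ which is given by
\[h(g_a\sigma g_a^{-1})=g_{k+a}\sigma g_{k+a}^{-1},\qquad h(g_{k+a}\sigma g_{k+a}^{-1})=1\]
for $\sigma\in\Sigma$ and $a=1,\ldots,k$. As $M$ is aspherical, $h\rho$ is induced by a map $M\to M$. For the same reason, the restriction of this map to each of the $2k$ disjoint surfaces is homotopic to the map prescribed in the first line of \eqref{eq:fpm}. The homotopy extension property gives $f^+$. The construction of $f^-$ is symmetric.

Since $m\geq3$, the indices $j-1,j,j+1$ are distinct, and we may put
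\[\Theta_j=\begin{cases}
\kappa&\text{on }K_j,\\
f^+\kappa&\text{on }K_{j+1},\\
f^-\kappa&\text{on }K_{j-1},\\
x_0&\text{on the remaining pieces.}
\end{cases}\]
We check that this is well defined. A point of a glued surface with label $a$ between $K_i$ and $K_{i+1}$ lies over $\iota_{k+a}(y)$ in $K_i$ and over $\iota_a(y)$ in $K_{i+1}$, for some $y\in S$. By \eqref{eq:fpm}, both definitions send it
\begin{itemize}
\item to $\iota_{k+a}(y)$ if $i=j$,
\item to $\iota_a(y)$ if $i=j-1$,
\item to $x_0$ for every other $i$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{tw:rfr}]
Assertions (1) and (2) are contained in Lemma \ref{lem:holonomy}. For (3), note that the glued surfaces are two--sided and $\pi_1$--injective in the pieces $K_j$. Hence $G$ acts without inversions on the associated Bass--Serre tree, and the quotient is $X$.

For a vertex $v$ lying over $j\in\zz_m$, let $\map{\theta_v}{G}{\Lambda_0}$ be induced by $\Theta_j$. The stabiliser $G_v$ is a conjugate of $\pi_1(K_j)$, and on it $\theta_v$ agrees up to conjugation with $\kappa_*$. The latter is injective, because the surfaces $S_a$ are two--sided and $\pi_1$--injective in $M$. The stabiliser of an edge at $v$ is the group of a boundary component of $K_j$. It is mapped onto a conjugate of some $\Sigma_a$, which is a retract of $\Lambda_0$.

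Finally, $\Lambda_0$ embeds in a right--angled Artin group, so it is RFR$p$ for every $p$. Proposition \ref{prop:tree} completes the proof.
\end{proof}

\section{Virtual fibrations}

\subsection{Choice of the fibre}
The following lemma passes from the fundamental group of a bundle to that of its fibre.

\begin{lem}\label{lem:fibre}
Let $H$ be a torsion free lattice which admits an epimorphism onto $\zz$ with finitely generated kernel. Let $\map{\alpha}{H}{Q}$ be an epimorphism onto a finite group with $k$ generators, and suppose that $b_1(H)>k$. Then $\hh/H$ has a fibration over the circle whose fibre group is mapped by $\alpha$ onto $Q$.
\end{lem}
\begin{proof}
For each prime $\ell$ dividing $|Q|$, let
\[V_\ell=\alpha^*\Hom(Q,\zz_\ell)\subseteq\Hom(H,\zz_\ell).\]
This subspace has dimension at most $k$. The reductions modulo $\ell$ of the elements of $\Hom(H,\zz)$ form a subspace of dimension $b_1(H)>k$. By the Chinese remainder theorem, there is $\varphi_0\in\Hom(H,\zz)$ whose reduction lies outside $V_\ell$ for each of these primes.

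Let $\map{\psi}{H}{\zz}$ be an epimorphism with finitely generated kernel. By Proposition \ref{prop:stallings}, for large $t$ we have
\[\varphi_0+t|Q|\psi=d\varphi,\]
where $d$ is a positive integer and $\map{\varphi}{H}{\zz}$ is an epimorphism whose kernel $F$ is a fibre group. Since $d\varphi\equiv\varphi_0\pmod{\ell}$, the reduction of $\varphi$ lies outside $V_\ell$ too.

The subgroup $\alpha(F)$ is normal in $Q$, with cyclic quotient. If it were proper, there would be a prime $\ell$ and an epimorphism $\map{\chi}{Q}{\zz_\ell}$ such that $\chi\alpha$ vanishes on $F$. Then $\chi\alpha$ would be a nonzero multiple of the reduction of $\varphi$, and this reduction would lie in $V_\ell$. Hence $\alpha(F)=Q$.
\end{proof}

\subsection{Main theorems}

\begin{tw}\label{tw:main}
Let $\Gamma$ be a lattice in $\Isom(\hh)$ and let $\map{\alpha}{\Gamma}{Q}$ be an epimorphism onto a finite group. Then $\Gamma$ has a virtual fibre group $F$ with $\alpha(F)=Q$.
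\end{tw}
\begin{proof}
Let $k$ and $G$ be as in Theorem \ref{tw:rfr}, and choose a prime $p$ which does not divide $|Q|$. Since $G$ is RFR$p$, the subgroups $D_i(G)$ satisfy the hypotheses of Proposition \ref{prop:kielak}. Hence one of them, say $H$, admits an epimorphism onto $\zz$ with finitely generated kernel.

The index $[Q:\alpha(H)]$ divides both $|Q|$ and $[G:H]$, and the latter is a power of $p$. So $\alpha(H)=Q$. Moreover $b_1(H)\geq b_1(G)>k$, by Theorem \ref{tw:rfr}(2). Now apply Lemma \ref{lem:fibre}.
\end{proof}

\begin{tw}\label{tw:nonor}
For a lattice $\Gamma$ in $\Isom(\hh)$ the following are equivalent.
\begin{enumerate}
\item $\Gamma$ contains an orientation reversing element.
\item $\hh/\Gamma$ is finitely covered by $T_f$ for a pseudo--Anosov element $f$ of some $\mathcal{M}(N_g^n)$.
\item $\hh/\Gamma$ is finitely covered by the mapping torus of an orientation reversing pseudo--Anosov diffeomorphism of an orientable surface.
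\end{enumerate}
If these conditions hold, the same cover can be used in {\rm(2)} and {\rm(3)}. The fibres are closed if and only if $\Gamma$ is cocompact.
\end{tw}
\begin{proof}
The mapping tori in (2) and (3) are nonorientable, so each of these conditions implies (1). The last assertion is clear.

Assume (1), and apply the proof of Theorem \ref{tw:main} to $\alpha=w$. We obtain subgroups $H\leq G$, and a fibration of $\hh/H$ whose fibre group is mapped by $w$ onto $\zz_2$. Its fibre is a nonorientable surface of finite type. The monodromy is pseudo--Anosov, because the total space is hyperbolic of finite volume. This proves (2).

By Theorem \ref{tw:rfr}(2), $w|_G$ factors through a free group, so it is the reduction modulo $2$ of a homomorphism $G\to\zz$. Let $\varphi_0$ be the restriction of this homomorphism to $H$, and let $\map{\psi}{H}{\zz}$ be an epimorphism with finitely generated kernel. For large $t$ write $\varphi_0+2t\psi=d\varphi$, where $\varphi$ is an epimorphism onto $\zz$ whose kernel is a fibre group. Since $w|_H\neq0$, the integer $d$ is odd and $\varphi\equiv w\pmod 2$. Hence $w$ vanishes on $\ker\varphi$. The fibre is therefore orientable, while the total space is not, so the monodromy reverses orientation. This proves (3).
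\end{proof}

For example, Theorem \ref{tw:nonor} applies to every hyperbolic reflection group of finite covolume, and to every Bianchi group extended by complex conjugation. Replacing $f$ by a power does not change the fibre. Since Dehn twists generate a subgroup of finite index \cite{Lick,Kork}, the monodromy in (2) can be taken to be a product of Dehn twists.

\begin{wn}\label{cor:equiv}
Let $Q$ be a finite group of isometries of a hyperbolic $3$--manifold $Y$ of finite volume. Then there is a finite connected cover $Y'\to Y$ such that
\begin{enumerate}
\item the action of $Q$ lifts to a free action of $Q$ on $Y'$,
\item $Y'$ fibres over the circle with connected fibres, and $Q$ preserves every fibre.
\end{enumerate}
\end{wn}
\begin{proof}
Let $\Gamma$ be the group of all lifts of elements of $Q$ to $\hh$, and let $\map{\alpha}{\Gamma}{Q}$ be the projection. Then $Y=\hh/\ker\alpha$. Take $H$ and $F$ as in the proof of Theorem \ref{tw:main}, and put $Y'=\hh/(H\cap\ker\alpha)$. This is a regular cover of the manifold $\hh/H$ with deck group $Q$, and the map $Y'\to Y$ is equivariant. The fibration of $\hh/H$ pulls back to a $Q$--invariant fibration of $Y'$. Its fibres are connected, because $\alpha(F)=Q$.
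\end{proof}

\begin{uw}\label{rem:seifert}
Theorem \ref{tw:nonor} does not extend to all virtually fibred aspherical manifolds. Let $Y$ be a nonorientable circle bundle over a closed orientable surface of genus at least two. Its orientable double cover has Euler number zero, so it is a product and fibres over the circle.

Let $H\leq\pi_1(Y)$ be the group of a nonorientable finite cover. It has a normal infinite cyclic subgroup, carried by the circles of the bundle, and orientation reversing elements act on this subgroup by inversion. So this subgroup lies in the kernel of every homomorphism $H\to\zz$. A fibre of a fibration over the circle would then be a torus or a Klein bottle, and $H$ would be solvable. This is impossible, since $H$ maps onto a surface group of genus at least two.
\end{uw}

\begin{uw}\label{rem:parity}
In the cocompact case the nonorientable fibres obtained above have even genus. Indeed, the genus of a closed two--sided nonorientable surface $N$ is congruent to $w^2[N]$ modulo $2$, and $w^2=0$ on $G$ because $w|_G$ lifts to $\zz$. The vanishing of $w^2$ is inherited by covers, so odd genus cannot be required in general. We do not know whether $w^2\neq0$ is sufficient for the existence of a virtual fibre of odd genus.
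\end{uw}

\begin{thebibliography}{99}

\bibitem{Agol1} I.~Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008), 269--284.

\bibitem{Agol2} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{$3$--manifold groups}, European Mathematical Society, 2015.

\bibitem{BNS} R.~Bieri, W.~D.~Neumann and R.~Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. 90 (1987), 451--477.

\bibitem{BE} J.~Boler and B.~Evans, \emph{The free product of residually finite groups amalgamated along retracts is residually finite}, Proc. Amer. Math. Soc. 37 (1973), 50--52.

\bibitem{CDW} E.~Chesebro, J.~DeBlois and H.~Wilton, \emph{Some virtually special hyperbolic $3$--manifold groups}, Comment. Math. Helv. 87 (2012), 727--787.

\bibitem{Chil} D.~R.~J.~Chillingworth, \emph{A finite set of generators for the homeotopy group of a non-orientable surface}, Proc. Cambridge Philos. Soc. 65 (1969), 409--430.

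\bibitem{HW} F.~Haglund and D.~T.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{Hem} J.~Hempel, \emph{$3$--manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{KM} J.~Kahn and V.~Markovi\'c, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012), 1127--1190.

\bibitem{KW} J.~Kahn and A.~Wright, \emph{Nearly Fuchsian surface subgroups of finite covolume Kleinian groups}, Duke Math. J. 170 (2021), 503--573.

\bibitem{KPW} S.~Khan, C.~Partin and R.~R.~Winarski, \emph{Pseudo-Anosov homeomorphisms of punctured nonorientable surfaces with small stretch factor}, Algebr. Geom. Topol. 23 (2023).

\bibitem{Kie} D.~Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. 33 (2020), 451--486.

\bibitem{KS} T.~Koberda and A.~I.~Suciu, \emph{Residually finite rationally $p$ groups}, Commun. Contemp. Math. 22 (2020), 1950016.

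\bibitem{Kork} M.~Korkmaz, \emph{Mapping class groups of nonorientable surfaces}, Geom. Dedicata 89 (2002), 109--133.

\bibitem{LRS} J.-F.~Lafont, Z.~Rao and H.~Sun, \emph{Surface subgroups with prescribed finite quotients}, arXiv:2611.13458.

\bibitem{Lick} W.~B.~R.~Lickorish, \emph{Homeomorphisms of non-orientable two-manifolds}, Proc. Cambridge Philos. Soc. 59 (1963), 307--317.

\bibitem{LS} L.~Liechti and B.~Strenner, \emph{Minimal pseudo-Anosov stretch factors on nonoriented surfaces}, Algebr. Geom. Topol. 20 (2020), 451--485.

\bibitem{LL} J.~Lott and W.~L\"uck, \emph{$L^2$--topological invariants of $3$--manifolds}, Invent. Math. 120 (1995), 15--60.

\bibitem{Lub} A.~Lubotzky, \emph{Free quotients and the first Betti number of some hyperbolic manifolds}, Transform. Groups 1 (1996), 71--82.

\bibitem{Mas} B.~Maskit, \emph{Kleinian groups}, Grundlehren Math. Wiss. 287, Springer, 1988.

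\bibitem{Mil} J.~J.~Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. 104 (1976), 235--247.

\bibitem{PS} L.~Paris and B.~Szepietowski, \emph{A presentation for the mapping class group of a nonorientable surface}, Bull. Soc. Math. France 143 (2015), 503--566.

\bibitem{Sco} P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978), 555--565.

\bibitem{Sta} J.~Stallings, \emph{On fibering certain $3$--manifolds}, in: Topology of $3$--manifolds and related topics, Prentice--Hall, 1962, 95--100.

\bibitem{Stu} M.~Stukow, \emph{Generating mapping class groups of nonorientable surfaces with boundary}, arXiv:0707.3497.

\bibitem{Wise} D.~T.~Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Studies 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
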